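\documentclass[11pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\vp}{\varepsilon}

\newtheorem{thm}{Theorem}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem*{rem}{Remark}

\begin{document}

\title{Greedy bases for Besov spaces: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 46B15, Secondary 41A65}
\keywords{Greedy bases; Besov spaces; Rosenthal spaces}

\begin{abstract}
We give a short proof of the theorem of Dilworth, Freeman, Odell and Schlumprecht that, for $1\le p\ne q\le\infty$, the space $(\oplus_{n=1}^\infty\ell_p^n)_{\ell_q}$ (a $c_0$-sum if $q=\infty$) has a greedy basis exactly when $1<q<\infty$. The basis comes from an explicit norm, the maximum of an $\ell_q$-norm and a weighted $\ell_p$-norm. The endpoint cases follow from a counting argument. No maximal functions, interpolation, or structure theory of unconditional bases are used.
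\end{abstract}

\maketitle

\section{Introduction}\label{S:1}

Let $(x_i)$ be a Schauder basis of a real Banach space $X$, and let $(x_i^*)$ be its coordinate functionals. The basis is \emph{greedy} if keeping the largest coefficients of a vector is, up to a constant, the best way to approximate it by a given number of terms. That is, there is a $C$ such that
$$\Big\|x-\sum_{i\in A}x_i^*(x)x_i\Big\|\le C\Big\|x-\sum_{i\in B}b_ix_i\Big\|$$
whenever $x\in X$, $A$ indexes $m$ coefficients of $x$ of largest modulus, $|B|\le m$, and $(b_i)\subset\R$. The basis is \emph{$K$-unconditional} if
$$\Big\|\sum\lambda_ia_ix_i\Big\|\le K\Big\|\sum a_ix_i\Big\|\qquad\text{whenever } |\lambda_i|\le1 \text{ for all } i,$$
and it is \emph{$\Delta$-democratic} if $\|\sum_{i\in A}x_i\|\le\Delta\|\sum_{i\in B}x_i\|$ for all finite sets with $|A|=|B|$. Greediness enters our arguments only through the criterion of Konyagin and Temlyakov.

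\begin{thmA}{\rm\cite{KT}}
A basis is greedy if and only if it is unconditional and democratic.
\end{thmA}

In particular, a greedy basis is seminormalized and remains greedy when it is normalized.

For $1\le p,q\le\infty$ put $B_{p,q}=(\oplus_{n=1}^\infty\ell_p^n)_{\ell_q}$, where $q=\infty$ stands for the $c_0$-sum. These spaces are sequence models of Besov spaces on $[0,1]$. Their unit vector bases are not democratic when $p\ne q$, and Wojtaszczyk asked which of them have a greedy basis. Dilworth, Freeman, Odell and Schlumprecht gave the answer.

\begin{thm}[\cite{DFOS}]\label{T:1} Let $1\le p\le\infty$.
\begin{enumerate}
\item[a)] $B_{p,q}$ has a greedy basis for every $1<q<\infty$.
\item[b)] $B_{p,1}$ has no greedy basis if $p>1$, and $B_{p,\infty}$ has no greedy basis if $p<\infty$.
\end{enumerate}
\end{thm}

Schechtman \cite{S} later showed that, by contrast, $\ell_q(\ell_p)$ has no greedy basis for $1\le p\ne q<\infty$. Almost greedy bases of $B_{p,q}$ are studied in \cite{AABW}, and the isometric renormings of $B_{p,q}$ in \cite{AABB} start from Theorem~\ref{T:1}.

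The only proof of Theorem~\ref{T:1} that we know in the literature is the original one. For (a), it builds a multiscale system in $\ell_q(\ell_p^N)$ and proves democracy by an induction involving two rapidly growing sequences. It then bounds a projection by means of the Hardy--Littlewood maximal theorem and vector-valued interpolation. For the $\ell_1$-sums in (b), it uses two results from the memoir of Bourgain, Casazza, Lindenstrauss and Tzafriri \cite{BCLT}: a partition theorem for complemented unconditional sequences when $p<\infty$, and a uniqueness theorem for unconditional bases when $p=\infty$.

We prove Theorem~\ref{T:1} without any of these tools. For (a), with $p<q$, we use finite sections of the norm
\begin{equation}\label{E:norm}
\max\Big\{\Big(\sum_j|a_j|^q\Big)^{1/q},\ \Big(\sum_j\mu_j^{1-p/q}|a_j|^p\Big)^{1/p}\Big\},
\qquad \mu_j=2^{-\lfloor\log_2j\rfloor}.
\end{equation}
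Democracy is then a comparison of a sum with an integral, and the projections are contractive by Jensen's inequality. For the $\ell_1$-sums we show that only boundedly many coordinate functionals can be large on any one summand. This treats all $1<p\le\infty$ at once. Apart from Theorem~A, we quote only Khintchine's inequality and Pe\l czy\'nski's decomposition method, in the following form.

\begin{thmB}{\rm(\cite{Pe}; see \cite[Theorem 2.2.3]{AK})}
Suppose that each of the Banach spaces $X$ and $Y$ is isomorphic to a complemented subspace of the other, and that $Y$ is isomorphic to $\ell_q(Y)$ for some $1\le q<\infty$. Then $X$ is isomorphic to $Y$.
\end{thmB}

Several of the ideas are borrowed. The plan of assembling finite-dimensional democratic pieces and applying Theorem~B is that of \cite{DFOS}, as is the treatment of the $c_0$-sums. Norms of the type \eqref{E:norm} and the moment estimate \eqref{E:ros} are due to Rosenthal \cite{Ro}; we include the standard short proof of the latter. The use of independent variables to realize $L_p\cap L_q$ inside $L_q(\ell_p)$ is also well known (see \cite{JP}). To the best of our knowledge, it was Wojtaszczyk who observed that power weights give a greedy basis of Rosenthal's space (see \cite{W1,W2}); related examples appear in \cite{BDKOW}. Sorting coordinate functionals by the summands on which they are large is a device from the uniqueness theory of \cite{BCLT,CK}. Our contribution is to see that Rosenthal's norms give (a) directly, and that for a democratic basis this sorting reduces to a simple count.

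The separate result of \cite{DFOS} on $1$-greedy bases already has a short proof, and we do not discuss it.

\section{Proof of Theorem \ref{T:1}}\label{S:2}

We write $p'$ for the exponent conjugate to $p$. For Banach spaces $E$ and $F$, the notation $E\prec_CF$ means that there are operators $J\colon E\to F$ and $Q\colon F\to E$ with $QJ=\mathrm{id}_E$, $\|J\|\le C$ and $\|Q\|\le1$. In that case $E$ is isomorphic to a complemented subspace of $F$. For a fixed $C$, the relation passes to $\ell_q$-sums.

The finite-dimensional pieces needed for (a) are supplied by the next lemma.

\begin{lem}\label{L:1}
Let $1\le p<q<\infty$ and $D=(2q/p)^{1/p}$. For each $N\in\N$ there is a finite-dimensional space $Y_N$ with a $1$-unconditional basis $(u_j)$ such that
\begin{enumerate}
\item[i)] $\|\sum a_ju_j\|\ge(\sum|a_j|^q)^{1/q}$ for all scalars $(a_j)$, and $\|\sum_{j\in A}u_j\|\le D|A|^{1/q}$ for all sets $A$ of indices,
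\item[ii)] $\ell_p^N\prec_1Y_N$, and
\item[iii)] $Y_N\prec_{2^q}\ell_q^{m}(\ell_p^N)$ for some $m\in\N$.
\end{enumerate}
\end{lem}

\begin{proof}[Proof of Theorem \ref{T:1} (a)]
The case $p=q$ is trivial, since $B_{q,q}=\ell_q$.

Let $1\le p<q<\infty$, and let $Y$ be the $\ell_q$-sum of a sequence of spaces in which every $Y_N$ occurs infinitely often. Then $Y$ is isometric to $\ell_q(Y)$, and $B_{p,q}\prec_1Y$ by (ii). By (iii), $Y\prec_{2^q}(\oplus_k\ell_p^{n_k})_{\ell_q}$ for some integers $n_k$. Placing the spaces $\ell_p^{n_k}$ in distinct summands of $B_{p,q}$ of large enough dimension, we get $(\oplus_k\ell_p^{n_k})_{\ell_q}\prec_1B_{p,q}$. So $Y$ is isomorphic to $B_{p,q}$ by Theorem~B.

The bases of the summands together form a $1$-unconditional basis $(y_i)$ of $Y$. It satisfies both inequalities in (i), as one sees by adding $q$th powers over the summands. Thus
$$|A|^{1/q}\le\Big\|\sum_{i\in A}y_i\Big\|\le D|A|^{1/q}$$
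for all finite $A$, and $(y_i)$ is greedy by Theorem~A.

The functionals $(y_i^*)$ form a $1$-unconditional basis of the reflexive space $Y^*$, and
$$D^{-1}|A|^{1/q'}\le\Big\|\sum_{i\in A}y_i^*\Big\|\le|A|^{1/q'}.$$
The left inequality follows by evaluating at $\sum_{i\in A}y_i$, and the right one from the first inequality in (i) and H\"older's inequality. Hence $B_{p',q'}=B_{p,q}^*$ also has a greedy basis. The pairs $(p',q')$ so obtained are all those with $1<q'<p'\le\infty$, which are the remaining cases.
\end{proof}

\begin{proof}[Proof of Lemma \ref{L:1}]
For $0\le k<N$ let $I_k=\{j\in\N:2^k\le j<2^{k+1}\}$. Let $\mu$ be the measure on $\bigcup_{k<N}I_k$ that gives mass $\mu_j=2^{-k}$ to each $j\in I_k$, so that it restricts to the uniform probability on each $I_k$. Define $Y_N$ to be the space of real functions on $\bigcup_{k<N}I_k$ with the norm
$$\|f\|=\max\big\{\|f\|_{L_q(\mu)},\|f\|_{L_p(\mu)}\big\}.$$
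Put $u_j=\mu_j^{-1/q}1_{\{j\}}$. Then $\|\sum a_ju_j\|$ is given by \eqref{E:norm}, so $(u_j)$ is $1$-unconditional.

(i) The first inequality is clear from \eqref{E:norm}. The second holds because $\mu_j\le2/j$, so that
$$\sum_{j\in A}\mu_j^{1-p/q}\le2\sum_{j=1}^{|A|}j^{p/q-1}\le2\int_0^{|A|}t^{p/q-1}\,dt=D^p|A|^{p/q}.$$

(ii) Since $p<q$, the map $(b_k)\mapsto\sum b_k1_{I_k}$ embeds $\ell_p^N$ isometrically into $Y_N$. Its left inverse $f\mapsto(\int_{I_k}f\,d\mu)_{k}$ is a contraction by Jensen's inequality.

(iii) We sample one point from each block. Give $\Omega=I_0\times\dots\times I_{N-1}$ the uniform probability, so that the coordinates $\omega_k$ are independent. The space $Z=L_q(\Omega;\ell_p^N)$ is isometric to $\ell_q^{|\Omega|}(\ell_p^N)$. For $f\in Y_N$ and $g=(g_k)_{k<N}\in Z$ put
$$(Jf)(\omega)=\big(f(\omega_k)\big)_{k<N},\qquad (Qg)(j)=\E(g_k\mid\omega_k=j)\quad(j\in I_k).$$
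Clearly $QJ$ is the identity of $Y_N$. For $s\in\{p,q\}$, Jensen's inequality and $p\le s\le q$ give
$$\int|Qg|^s\,d\mu\le\E\sum_k|g_k|^s\le\E\Big(\sum_k|g_k|^p\Big)^{s/p}\le\|g\|_Z^s.$$
Hence $\|Q\|\le1$.

To estimate $J$, let $\|f\|\le1$ and put
$$r=q/p>1,\qquad \xi_k=|f(\omega_k)|^p,\qquad S=\sum_k\xi_k,\qquad t=(\E S^r)^{1/r}.$$
Then $\sum_k\E\xi_k=\int|f|^p\,d\mu\le1$ and $\sum_k\E\xi_k^r=\int|f|^q\,d\mu\le1$. We have $S^{r-1}\le2^{r-1}\big(\xi_k^{r-1}+(S-\xi_k)^{r-1}\big)$, where $S-\xi_k$ is independent of $\xi_k$ and is at most $S$. Therefore
\begin{equation}\label{E:ros}
t^r=\sum_k\E(\xi_kS^{r-1})\le2^{r-1}\sum_k\big(\E\xi_k^r+\E\xi_k\,\E S^{r-1}\big)\le2^{r-1}(1+t^{r-1}).
\end{equation}
If $t\ge1$, the right side is at most $2^rt^{r-1}$. So in any case $t\le2^r$, and $\|Jf\|_Z=t^{1/p}\le2^q$.
\end{proof}

\begin{rem}
If the $L_p(\mu)$-norm in the definition of $Y_N$ is divided by $D$, then (i) holds with constant $1$. So for $1<q<\infty$ the space $B_{p,q}$ has an equivalent norm in which our basis is $1$-unconditional and $1$-democratic.
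\end{rem}

We now turn to part (b), whose main case is the following.

\begin{thm}\label{T:2}
If $1<p\le\infty$, then no basis of $B_{p,1}$ is greedy.
\end{thm}

From here on $(\vp_i)$ are independent uniform random signs. We use Khintchine's inequality in the form
\begin{equation}\label{E:kh}
\Big(\sum t_i^2\Big)^{1/2}\le2\,\E\Big|\sum\vp_it_i\Big|\qquad(t_i\in\R).
\end{equation}
It gives the usual cotype estimate for $\ell_r^n$. Indeed, let $1\le r<\infty$, $s=\max\{r,2\}$ and $v_1,\dots,v_m\in\ell_r^n$. Applying Minkowski's inequality, then \eqref{E:kh} in each coordinate, and then the triangle inequality, we get
\begin{equation}\label{E:cot}
\Big(\sum\|v_i\|_r^s\Big)^{1/s}\le\Big\|\Big(\sum|v_i|^s\Big)^{1/s}\Big\|_r\le2\,\E\Big\|\sum\vp_iv_i\Big\|_r .
\end{equation}
For a vector $x$ in $B_{p,q}$ or its dual, $x(n)$ denotes the $n$th component. The next two lemmas are standard, and we prove them for completeness.

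\begin{lem}\label{L:2}
Let $(x_i)$ be a normalized greedy basis of $B_{p,q}$, where $q\in\{1,\infty\}$. There is a $C$ such that, for all finite $A\subset\N$, we have $\|\sum_{i\in A}x_i\|\ge|A|/C$ if $q=1$, and $\|\sum_{i\in A}x_i\|\le C$ if $q=\infty$.
\end{lem}

\begin{proof}
Let $(x_i)$ be $K$-unconditional and $\Delta$-democratic. The summands are finite-dimensional, so some subsequence $(x_{i_k})$ converges in every component. The differences $z_k=x_{i_{2k}}-x_{i_{2k-1}}$ tend to $0$ in every component, and $1/K\le\|z_k\|\le2$. For each fixed $y$, approximation of $y$ by finitely supported vectors gives
\begin{align*}
\liminf_k\|y+z_k\|&\ge\|y\|+1/K&&\text{if }q=1,\\
\limsup_k\|y+z_k\|&\le\max\{\|y\|,2\}&&\text{if }q=\infty.
\end{align*}
Given $A$ with $|A|=m$, we can thus choose $k_1<\dots<k_m$ in turn so that $z=z_{k_1}+\dots+z_{k_m}$ has norm at least $m/(2K)$ if $q=1$, and at most $3$ if $q=\infty$. As $z$ is the difference of two disjoint sums of $m$ basis vectors,
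$$\frac{\|z\|}{2\Delta}\le\Big\|\sum_{i\in A}x_i\Big\|\le\Delta K\|z\|.\qedhere$$
\end{proof}

\begin{lem}\label{L:3}
If $1<p\le\infty$, then $B_{p,1}$ is not isomorphic to $\ell_1$.
\end{lem}

\begin{proof}
Otherwise there are a normalized basis $(x_i)$ of $B_{p,1}$ and a constant $L$ with $\sum_i|x_i^*(x)|\le L\|x\|$ for all $x$. Let $(e_k)_{k=1}^n$ be the unit vectors of the $n$th summand, and put $\alpha=\max\{1/p,1/2\}<1$. Then $\|x_i(n)\|_2\le n^{\alpha-1/p}$ for each $i$, and by \eqref{E:kh}
$$\sum_i\|x_i^*(n)\|_2\le2\,\E\sum_i\Big|x_i^*\Big(\sum_{k=1}^n\vp_ke_k\Big)\Big|\le2Ln^{1/p}.$$
Expanding each $e_k$ in the basis $(x_i)$, we obtain
$$n=\sum_{k=1}^ne_k^*(e_k)=\sum_i\sum_{k=1}^nx_i^*(e_k)e_k^*(x_i)\le\sum_i\|x_i^*(n)\|_2\|x_i(n)\|_2\le2Ln^\alpha.$$
This fails for large $n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:2}]
Suppose that $(x_i)$ is a normalized greedy basis of $B_{p,1}$. Let $K$ be its unconditional constant, so that $\|x_i^*\|\le K$, and let $C$ be as in Lemma~\ref{L:2}. Put
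$$A_n=\{i\in\N:\|x_i^*(n)\|_{p'}>1/2\}.$$

We claim that $M=\sup_n|A_n|$ is finite. If $\|y\|\le1$ and $k$ of the coefficients of $y$ have modulus at least $t$, then $tk/C\le K$ by unconditionality and Lemma~\ref{L:2}. So the $k$th largest coefficient of $y$ has modulus at most $CK/k$. It follows that
$$\Big\|\sum_{i\in A}\pm x_i^*\Big\|\le\sup_{\|y\|\le1}\sum_{i\in A}|x_i^*(y)|\le CK(1+\log|A|)$$
for every finite nonempty $A$ and all signs. If $A\subset A_n$, then \eqref{E:cot}, with $r=p'<\infty$ and $v_i=x_i^*(n)$, yields
$$\tfrac12|A|^{1/s}\le2CK(1+\log|A|),\qquad s=\max\{p',2\}.$$
This bounds $|A|$ independently of $n$, and the claim follows.

Since $\sum_n\|x_i(n)\|_p=1$, we have for each $i$
$$1=x_i^*(x_i)\le\sum_n\|x_i^*(n)\|_{p'}\|x_i(n)\|_p\le\frac12+K\sum_{n:\,i\in A_n}\|x_i(n)\|_p.$$
Let $(a_i)$ be finitely supported. By the triangle inequality and symmetry, $\E\|\sum_i\vp_iv_i\|\ge\max_i\|v_i\|$ for any vectors $v_i$. Hence
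\begin{align*}
\sum_i|a_i|&\le2K\sum_n\sum_{i\in A_n}\|a_ix_i(n)\|_p
\le2KM\sum_n\E\Big\|\sum_i\vp_ia_ix_i(n)\Big\|_p\\
&=2KM\,\E\Big\|\sum_i\vp_ia_ix_i\Big\|\le2K^2M\Big\|\sum_ia_ix_i\Big\|.
\end{align*}
Thus $(x_i)$ is equivalent to the unit vector basis of $\ell_1$, contrary to Lemma~\ref{L:3}.
\end{proof}

The $c_0$-sums complete the proof of Theorem~\ref{T:1}.

\begin{prop}\label{P:1}
If $1\le p<\infty$, then no basis of $B_{p,\infty}$ is greedy.
\end{prop}

\begin{proof}
By Lemma~\ref{L:2}, a normalized $K$-unconditional greedy basis $(x_i)$ would satisfy
$$K^{-1}\max_i|a_i|\le\Big\|\sum a_ix_i\Big\|\le KC\max_i|a_i|$$
for all finitely supported $(a_i)$. Then $B_{p,\infty}$ would be isomorphic to $c_0$, and its dual $B_{p',1}$ to $\ell_1$. Since $p'>1$, Lemma~\ref{L:3} rules this out.
\end{proof}

\begin{thebibliography}{BDKOW}

\bibitem[AABB]{AABB} F. Albiac, J. L. Ansorena, M. Berasategui and P. M. Bern\'a, \emph{Isometric renormings for greedy bases in Banach spaces, with applications to the Haar system in $L_p[0,1]$, $1<p<\infty$}, arXiv:2603.21733.

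\bibitem[AABW]{AABW} F. Albiac, J. L. Ansorena, G. Bello and P. Wojtaszczyk, \emph{Existence of almost greedy bases in mixed-norm sequence and matrix spaces, including Besov spaces}, arXiv:2208.10203.

\bibitem[AK]{AK} F. Albiac and N. J. Kalton, \emph{Topics in Banach Space Theory}, 2nd ed., Graduate Texts in Mathematics 233, Springer, 2016.

\bibitem[BDKOW]{BDKOW} P. M. Bern\'a, S. J. Dilworth, D. Kutzarova, T. Oikhberg and B. Wallis, \emph{The weighted Property (A) and the greedy algorithm}, arXiv:1803.05052.

\bibitem[BCLT]{BCLT} J. Bourgain, P. G. Casazza, J. Lindenstrauss and L. Tzafriri, \emph{Banach spaces with a unique unconditional basis, up to permutation}, Mem. Amer. Math. Soc. \textbf{54} (1985), no. 322.

\bibitem[CK]{CK} P. G. Casazza and N. J. Kalton, \emph{Uniqueness of unconditional bases in $c_0$-products}, Studia Math. \textbf{133} (1999), 275--294.

\bibitem[DFOS]{DFOS} S. J. Dilworth, D. Freeman, E. Odell and Th. Schlumprecht, \emph{Greedy bases for Besov spaces}, Constr. Approx. \textbf{34} (2011), 281--296; arXiv:0910.3867.

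\bibitem[JP]{JP} M. Junge and J. Parcet, \emph{Theory of amalgamated $L_p$ spaces in noncommutative probability}, arXiv:math/0511406.

\bibitem[KT]{KT} S. V. Konyagin and V. N. Temlyakov, \emph{A remark on greedy approximation in Banach spaces}, East J. Approx. \textbf{5} (1999), 365--379.

\bibitem[Pe]{Pe} A. Pe\l czy\'nski, \emph{Projections in certain Banach spaces}, Studia Math. \textbf{19} (1960), 209--228.

\bibitem[Ro]{Ro} H. P. Rosenthal, \emph{On the subspaces of $L^p$ $(p>2)$ spanned by sequences of independent random variables}, Israel J. Math. \textbf{8} (1970), 273--303.

\bibitem[S]{S} G. Schechtman, \emph{No greedy bases for matrix spaces with mixed $\ell_p$ and $\ell_q$ norms}, arXiv:1310.2371.

\bibitem[W1]{W1} P. Wojtaszczyk, \emph{Greedy algorithm for general biorthogonal systems}, J. Approx. Theory \textbf{107} (2000), 293--314.

\bibitem[W2]{W2} P. Wojtaszczyk, \emph{Greedy type bases in Banach spaces}, Constructive Theory of Functions, DARBA, Sofia, 2003, 136--155.

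\end{thebibliography}

\end{document}
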